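# The sharp error in de Finetti's representation of exchangeable lower previsions

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Cooman, Quaeghebeur and Miranda represented exchangeable coherent lower previsions for infinitely many variables with finitely many values. We allow an arbitrary state space and a finite number $N$ of variables, and we study the best possible error of the representation for $k$ of them. For $c$ states, with $c\to\infty$ and the error tending to zero, this error is asymptotic to
$$\frac{k(k-1)}{2N}\,e^{-k^2/(2c)}\quad\text{if }k\le\sqrt c,\qquad\qquad \frac{k\sqrt c}{2\sqrt e\,N}\quad\text{if }k\ge\sqrt c .$$
Even for precise probabilities, this improves the bounds of Diaconis–Freedman and Stam, and the constants are optimal. The main tool is a sharp first-moment inequality for infinitely divisible laws with one-sided jumps.

## 1. Setting and previous results

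Let $\mathcal X$ be any set with $c\in\{2,3,\dots,\infty\}$ elements, where $c=\infty$ stands for an arbitrary infinite set. Write $\mathcal L(S)$ for the space of all bounded real functions on $S$.

A *coherent lower prevision* on a linear space of bounded functions is a superadditive, non-negatively homogeneous real functional $\underline P$ with $\underline P(f)\ge\inf f$. It satisfies
$$\underline P(f)\le\sup f,\qquad |\underline P(f)-\underline P(g)|\le\sup|f-g|.$$
A coherent $\underline P^N$ on $\mathcal L(\mathcal X^N)$ is *exchangeable* if $\underline P^N(f\circ\sigma-f)\ge0$ for all $f$ and all coordinate permutations $\sigma$. Its marginal on the first $k$ coordinates is $\underline P^k$. A family $(\underline P^N)_{N\ge1}$ is *time-consistent* if each member is the marginal of the next.

Let $\Sigma$ be the set of finitely supported probability distributions on $\mathcal X$. For $f\in\mathcal L(\mathcal X^k)$ put $\hat f(\theta)=\theta^{\otimes k}(f)$. These *polynomials*, over all $k$, form a linear subspace $\mathcal V$ of $\mathcal L(\Sigma)$.

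We regard $z\in\mathcal X^N$ as an urn of $N$ coloured balls. Let $\theta_z$ be its empirical distribution, and let $H_z$ be the law of $k$ ordered draws without replacement. Write $\mathrm{TV}(P,Q)=\sup_A|P(A)-Q(A)|$ and $(n)_j=n(n-1)\cdots(n-j+1)$. Define
$$D(k,N,c)=\sup_{z\in\mathcal X^N}\mathrm{TV}(H_z,\theta_z^{\otimes k}),$$
$$\Delta(k,N,c)=\sup_{\underline P^N}\ \inf_{\underline R}\ \sup_{0\le f\le1}\big|\underline P^k(f)-\underline R(\hat f)\big|.$$
Here $\underline P^N$ ranges over the exchangeable coherent lower previsions, and $\underline R$ over all coherent lower previsions on $\mathcal V$. Thus $\Delta$ is the smallest error that a de Finetti representation can guarantee.

**Known representations.** The main theorem of [1] (Theorem 5 there) concerns finite $\mathcal X$. It says that a time-consistent exchangeable family satisfies $\underline P^k(f)=\underline R(\hat f)$ for a unique coherent $\underline R$ on $\mathcal V$. Still for finite $\mathcal X$, it has been extended to sets of desirable gambles [2], partial exchangeability [3] and choice functions [4]. Epstein and Seo [5] give a multiple-priors version under topological and regularity assumptions.

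**Known error bounds.** For precise probabilities, Diaconis and Freedman [6] bounded the representation error by $D$ and proved $D\le ck/N$. They also used the birthday bound
$$D\le\frac{k(k-1)}{2N}.\tag{1}$$
They showed that (1) is asymptotically sharp when $c\ge N$, and that the order $k/N$ is right when $c=2$. Stam's relative entropy bound [7] (see also [8]) and Pinsker's inequality give
$$D^2\le\frac{(c-1)k(k-1)}{4(N-1)(N-k+1)}.\tag{2}$$
Refinements in relative entropy are surveyed in [9]. In 2026, Han and Niles-Weed [10] proved $\chi^2(H_z\|\theta_z^{\otimes k})\le Cck^2/N^2$ for $k\le N/(C\sqrt c)$, with $C$ universal. Ye, Bergh and Datta [11] obtained a domination inequality with error $ck/N$. None of these results determines the asymptotic value of $D$ or $\Delta$ jointly in $k$, $N$ and $c$.

## 2. New results

**Theorem 1 (any state space, any horizon).**

(a) Let $\underline P^N$ be coherent and exchangeable, and put $\underline R_N(h)=\underline P^N(z\mapsto h(\theta_z))$. Then $\underline R_N$ is coherent on $\mathcal L(\Sigma)$, and for all $k\le N$ and $f\in\mathcal L(\mathcal X^k)$,
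$$|\underline P^k(f)-\underline R_N(\hat f)|\le D(k,N,c)\,(\sup f-\inf f).$$
In particular $\Delta\le D$.

(b) The formula $\underline P^k(f)=\underline R(\hat f)$ is a bijection between the coherent lower previsions $\underline R$ on $\mathcal V$ and the time-consistent families of exchangeable coherent lower previsions. Moreover $\underline R=\lim_N\underline R_N$ on $\mathcal V$.

Part (b) removes the finiteness assumption from the theorem of [1], with no measurability or continuity condition in its place. Its proof is a short adaptation of the argument of [6]. Our main result is the evaluation of the error. For $2\le k\le N$ put
$$r=\min(k,\sqrt c),\qquad \varepsilon=\frac{(k-1)\,r}{2N}\exp\Big(-\frac{r^2}{2c}\Big).$$

**Theorem 2 (the sharp error).**

(a) Along every sequence of triples $(k,N,c)$ with $c\to\infty$ and $\varepsilon\to0$,
$$\Delta\sim D\sim\varepsilon .$$

(b) There is an absolute constant $a_0>0$ such that, for all $2\le k\le N$ and $2\le c\le\infty$,
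$$a_0\min(1,kr/N)\le\Delta\le D\le\min(1,kr/N).$$

(c) If $c\to\infty$, $c\le N$ and $ck^2/(2N^2)\to s\in[\log2,\infty)$, then $\Delta$ and $D$ both tend to $1-e^{-s}$.

In the regime of (a), the bounds (1) and (2) give $(1+o(1))(k-1)r/(2N)$. We gain the factor $e^{-r^2/(2c)}$ and show that no choice of $\underline R$ can gain more. The upper bound in (b) is a consequence of (1) and (2); the content of (b) is the matching lower bound. For bounded $c$, and for non-vanishing errors outside (c), we determine only the order.

Our lower bounds use precise urn models and hold against every $\underline R$, in particular against every mixture of i.i.d. laws. Also, $\underline R_N$ is linear when $\underline P^N$ is. So Theorem 2 holds equally for the optimal error in the classical finite de Finetti theorem.

The constant $1/(2\sqrt e)$ comes from the following inequality. Write $y_+=\max(y,0)$.

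**Theorem 3.** Let $Y$ be a centred infinitely divisible random variable with finite variance, whose Lévy measure does not charge $(0,\infty)$. Then
$$\mathbb E Y_+\le\sqrt{\operatorname{Var}(Y)/(2e)}.\tag{3}$$
If moreover $\operatorname{Var}Y\le1$ and $Y\le b$ almost surely, where $0<b\le1/\sqrt2$, then
$$\mathbb EY_+\le b\,e^{-b^2}.\tag{4}$$

Equality holds in (3) for $Y=\frac12-\mathrm{Poi}(\frac12)$. For a single Poisson variable, (3) is the classical estimate $\max_j\mathbb P(\mathrm{Poi}(\lambda)=j)\le(2e\lambda)^{-1/2}$.

## 3. Proof of Theorem 1

(a) Coherence of $\underline R_N$ is immediate. Regard $f$ as a function on $\mathcal X^N$, and let $\bar f$ be its average over all permutations, so that $\bar f(z)=H_z(f)$. Exchangeability and coherence give $\underline P^N(\bar f-f)\ge0$ and $\underline P^N(f-\bar f)\ge0$. By superadditivity, $\underline P^N(f)=\underline P^N(\bar f)$. Hence
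$$|\underline P^k(f)-\underline R_N(\hat f)|\le\sup_z|H_z(f)-\theta_z^{\otimes k}(f)|\le D\,(\sup f-\inf f).$$

(b) Given a time-consistent family, (a) and (1) show that $\underline R_N(\hat f)\to\underline P^k(f)$. So $\underline R=\lim\underline R_N$ exists on $\mathcal V$ and represents the family. It is coherent as a pointwise limit of coherent functionals. It is unique because every element of $\mathcal V$ has the form $\hat f$.

Conversely, the map $f\mapsto\hat f$ is linear and satisfies $\inf\hat f\ge\inf f$. Also $\hat f$ is unchanged by permuting variables or adding dummy variables. So every coherent $\underline R$ defines a family of the required kind. ∎

## 4. Proof of Theorem 3

For a finite measure $\nu$ on $[0,\infty)$, let $Y_\nu$ have characteristic function
$$\mathbb Ee^{itY_\nu}=\exp\int\frac{e^{-itx}-1+itx}{x^2}\,\nu(dx).\tag{5}$$
Here and below, integrands are extended to $0$ by continuity. By Kolmogorov's representation, these are exactly the laws in Theorem 3, and $\operatorname{Var}Y_\nu$ is the total mass of $\nu$. The variable $Y_\nu$ has a Gaussian part of variance $\nu\{0\}$. It also has compensated Poisson jumps of size $-x$, with intensity $\Lambda(dx)=x^{-2}\nu(dx)$ on $(0,\infty)$.

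We first prove an integral inequality and then apply it to an extremal $\nu$.

**Lemma 4.** Let $\nu$ be a probability measure on $[0,\sqrt2]$, and let $\psi(\beta)=\int x^{-2}(e^{-\beta x}-1+\beta x)\,\nu(dx)$. Then
$$I(\nu):=\int_{\mathbb R}e^{-\psi(\beta)}\Big(\int e^{-\beta x/2}\,\nu(dx)\Big)d\beta\ \ge\ \sqrt{2e}.$$

*Proof.* Substitute $x=\sqrt2\,a$ and $\beta=-u/\sqrt2$. Let $\langle\cdot\rangle$ denote the average over $a\in[0,1]$ under the image of $\nu$. Let $\bar a$ and $V$ be the mean and variance of $a$, and put $K(t)=\log\langle e^{ta}\rangle$. We must show that
$$J:=\int_{\mathbb R}\exp\Big(K(u/2)-\Big\langle\frac{e^{au}-1-au}{2a^2}\Big\rangle\Big)du\ \ge\ 2\sqrt e .$$

The derivatives $K''$ and $K'''$ are the second and third central moments of a law on $[0,1]$. Hence $|K'''|\le K''$, and so $K''(t)\ge Ve^{-|t|}$. Integrating twice,
$$K(t)\ge\bar at+V(e^{-|t|}-1+|t|).$$

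Let $Z$ be a random variable with a density, finite differential entropy $\operatorname{Ent}(Z)$, and $\mathbb E|Z|\ge1$. The function $e^{-t}-1+t$ is convex and increasing on $[0,\infty)$, so
$$\mathbb E\big(e^{-|Z|/2}-1+|Z|/2\big)\ge e^{-1/2}-\tfrac12>0.106.$$
Jensen's inequality in the form $\log\int e^{w(u)}du\ge\operatorname{Ent}(Z)+\mathbb Ew(Z)$ now gives
$$\log J\ge\operatorname{Ent}(Z)+0.106\,V-\langle\Xi(a)\rangle,\qquad \Xi(a):=\frac{\mathbb E(e^{aZ}-1-aZ)}{2a^2}-\frac a2\,\mathbb EZ.\tag{6}$$
The function $\Xi$ is convex, because $(e^{au}-1-au)/a^2=u^2\int_0^1(1-v)e^{auv}dv$. We choose $Z$ according to the value of $\bar a$.

*Case $\bar a\le0.41$.* Take $Z$ centred Gaussian with variance $\pi/2$. Then $\mathbb E|Z|=1$ and $\operatorname{Ent}(Z)=\log\pi+\frac12$. Expanding in powers of $a$,
$$\Xi(a)=\frac{e^{\pi a^2/4}-1}{2a^2}\le\frac\pi8+\frac{e^{\pi/4}-1-\pi/4}{2}\,a^2\le\frac\pi8+0.204\,a^2.$$
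We have $\log(\pi/2)-\pi/8>0.0588$ and $V\le\bar a(1-\bar a)$. So (6) gives
$$\log\frac J{2\sqrt e}\ge0.0588-0.204\,\bar a^2-0.098\,V\ge0.0588-0.098\,\bar a-0.106\,\bar a^2>0.$$

*Case $\bar a\ge0.41$.* Take $Z=\log(2W)$ with $W$ standard exponential. With $\gamma$ denoting Euler's constant,
$$\operatorname{Ent}(Z)=1+\gamma,\qquad \mu:=\mathbb EZ=\log2-\gamma=0.11593\ldots,$$
$$\operatorname{Var}Z=\pi^2/6,\qquad\mathbb Ee^{aZ}=2^a\,\Gamma(1+a).$$
This $Z$ is admissible, since
$$\mathbb E|Z|=\mu+2\int_0^{1/2}\frac{1-e^{-w}}w\,dw\ge\mu+2\Big(\frac12-\frac1{16}+\frac1{144}-\frac1{1536}\Big)>1.$$
Three values of $\Xi$ are
$$\begin{aligned}\Xi(0)&=(\pi^2/6+\mu^2)/4=0.41459\ldots,\\ \Xi(\tfrac12)&=\sqrt{2\pi}-2-\tfrac54\mu=0.36171\ldots,\\ \Xi(1)&=\tfrac12-\mu=0.38406\ldots\end{aligned}$$
By convexity on $[0,\frac12]$ and on $[\frac12,1]$,
$$\Xi(a)-\Xi(1)\le0.0306(1-a)-0.075\min(a,1-a)\le0.0306(1-a)-0.075\,a(1-a).$$
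We have the exact identities $\operatorname{Ent}(Z)-\Xi(1)=\log(2\sqrt e)$ and $\langle a(1-a)\rangle+V=\bar a(1-\bar a)$. So (6) gives
$$\log\frac J{2\sqrt e}\ge(1-\bar a)(0.075\,\bar a-0.0306)\ge0.\qquad∎$$

**Proof of (3).** We vary the Lévy characteristics of an extremal law, a method that Pinelis [12] used for Rosenthal-type bounds.

*Step 1: an extremal law exists.* Let $F>0$ be the supremum of $\mathbb E(Y_\nu)_+$ over all $\nu$ of mass at most $1$. These measures form a vaguely compact set. The integrand in (5) is continuous and vanishes at infinity, so vague convergence implies convergence in law. Since the variances are bounded, the expectations $\mathbb E(Y_\nu)_+$ converge too. Hence $F$ is attained, say by $Y=Y_\nu$.

By scaling, every $Y'$ of the form (5) satisfies
$$\mathbb EY'_+\le F\sqrt{\operatorname{Var}Y'}.\tag{7}$$
In particular $\nu$ has mass $1$. We must show that $F\le(2e)^{-1/2}$.

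*Step 2: first-order conditions.* Let $B$ be either $\{0\}$ or a relatively compact Borel subset of $(0,\infty)$. Let $Y_B$ be the independent summand of $Y$ corresponding to $\nu|_B$. For $B\ne\{0\}$, Mecke's formula for Poisson processes gives
$$\mathbb E[Y_B\,g(Y)]=\int_B\frac{\mathbb E[g(Y)-g(Y-x)]}{x}\,\nu(dx)\tag{8}$$
whenever the terms are absolutely integrable.

First we rescale $Y_B$. For $|t|<1$, (7) gives
$$\mathbb E[Y+tY_B;\,Y>0]\le F\sqrt{1+(2t+t^2)\nu(B)},$$
with equality at $t=0$. Differentiating there,
$$\mathbb E[Y_B;\,Y>0]=F\nu(B).\tag{9}$$
Since $B$ is arbitrary, (8) with $g=1_{(0,\infty)}$ yields
$$\mathbb P(0<Y\le x)=Fx\qquad\text{for $\nu$-a.e. }x>0.\tag{10}$$

Next we change the intensity on a set $B\neq\{0\}$. Let $n_B$ count the jumps $-x$ with $x\in B$. The density $(1+t)^{n_B}e^{-t\Lambda(B)}$ multiplies their intensity by $1+t$. Under the new measure, $Y+t\int_Bx\,d\Lambda$ has the form (5) with variance $1+t\nu(B)$. Hence, for $|t|<1$,
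$$\mathbb E\Big[(1+t)^{n_B}e^{-t\Lambda(B)}\Big(Y+t\int_Bx\,d\Lambda\Big);\,Y>0\Big]\le F\sqrt{1+t\nu(B)},$$
again with equality at $t=0$. Differentiating and using Mecke's formula,
$$\int_B\mathbb E\big[(Y-x)_+-Y_++x1_{Y>0}\big]\,\Lambda(dx)=\tfrac12F\nu(B).$$
The expression in square brackets equals $(x-Y)1_{0<Y\le x}$. Combining this with (10),
$$\mathbb E[Y;\,0<Y\le x]=Fx^2/2\qquad\text{for $\nu$-a.e. }x>0.\tag{11}$$

The left side of (11) is at most $\mathbb EY_+=F$. So $\nu$ is carried by $[0,\sqrt2]$, and $\mathbb Ee^{\beta Y}=e^{\psi(\beta)}<\infty$ for all real $\beta$. By (10) and (11), the conditional mean of $Y$ on $\{0<Y\le x\}$ is $x/2$. Jensen's inequality therefore gives
$$\mathbb E[e^{\beta(Y-x)};\,0<Y\le x]\ge Fx\,e^{-\beta x/2}\qquad\text{for $\nu$-a.e. }x>0.\tag{12}$$

*Step 3: exponential tilting.* Put $g(y)=e^{\beta y}1_{y>0}$. Then
$$g(y)-g(y-x)=(1-e^{-\beta x})\,g(y)+e^{\beta(y-x)}1_{0<y\le x}.$$
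For $B\neq\{0\}$, (8) and (12) give
$$\mathbb E[Y_B\,g(Y)]\ge\mathbb Eg(Y)\int_B\frac{1-e^{-\beta x}}x\,\nu(dx)+F\int_Be^{-\beta x/2}\,\nu(dx).\tag{13}$$

This also holds for $B=\{0\}$. Indeed, if $v=\nu\{0\}>0$, then $Y$ has a continuous density $p_Y$, and Gaussian integration by parts gives $\mathbb E[Y_{\{0\}}g(Y)]=v(\beta\,\mathbb Eg(Y)+p_Y(0))$. Taking $\beta=0$ and using (9) shows that $p_Y(0)=F$.

Add (13) for $B=\{0\}$ and $B=(\delta,\sqrt2]$, and let $\delta\downarrow0$. The sum of the two variables $Y_B$ converges to $Y$ in $L^2$, so
$$\mathbb E[Yg(Y)]-\psi'(\beta)\,\mathbb Eg(Y)\ge F\int e^{-\beta x/2}\,\nu(dx).$$
Thus the function $G(\beta)=e^{-\psi(\beta)}\,\mathbb E[e^{\beta Y};Y>0]$ satisfies
$$G'(\beta)\ge Fe^{-\psi(\beta)}\int e^{-\beta x/2}\,\nu(dx).$$
Since $0\le G\le1$, integration over $\mathbb R$ gives $F\,I(\nu)\le1$. Lemma 4 now proves (3).

**Proof of (4).** We may assume $u=\mathbb P(Y>0)>0$. Put $\rho=\mathbb EY_+/u\le b$ and $\lambda=\frac12-\rho^2\ge0$. Let $\Pi\sim\mathrm{Poi}(\lambda)$ be independent of $Y$. Then $Y'=\rho Y+\lambda-\Pi$ has the form (5) and variance at most $\frac12$. By (3),
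$$\tfrac12e^{-1/2}\ge\mathbb E[Y';\,Y>0,\ \Pi=0]=e^{-\lambda}u(\rho^2+\lambda)=\tfrac12e^{-\lambda}u.$$
Hence $u\le e^{-\rho^2}$ and $\mathbb EY_+=\rho u\le\rho e^{-\rho^2}$. The last expression increases with $\rho$ on $[0,1/\sqrt2]$. ∎

## 5. Upper bounds in Theorem 2

### 5.1 Reduction to independent colours

Suppose $k\to\infty$ and $k/N\to0$. Put $p=(k+k^{2/3})/N$, which is eventually at most $\frac12$. Take an urn $z$ attaining $D$. It has at most $c$ colours, with multiplicities $m_i\ge1$ summing to $N$. Let
$$P_1=\bigotimes_i\mathrm{Bin}(m_i,p),\qquad P_0=\bigotimes_i\mathrm{Poi}(m_ip).$$
We claim that
$$D\le(1+o(1))\,\mathrm{TV}(P_1,P_0).\tag{14}$$

Apply the following randomised map to a vector of colour counts. If the total is less than $k$, report failure. Otherwise draw $k$ ordered balls without replacement from an urn with those counts. By Chebyshev's inequality, the success probabilities $\alpha_1$ under $P_1$ and $\alpha_0$ under $P_0$ are at least $1-2k^{-1/3}$.

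The law $P_1$ arises by keeping each ball of $z$ independently with probability $p$. So, given success, the output has law $H_z$. The law $P_0$ arises from a Poisson number of independent draws from $\theta_z$. So, given success, the output has law $\theta_z^{\otimes k}$. Hence, for every event $A$,
$$\mathrm{TV}(P_1,P_0)\ge|\alpha_1H_z(A)-\alpha_0\theta_z^{\otimes k}(A)|.$$
If $\alpha_1\ge\alpha_0$, choose $A$ with $H_z(A)-\theta_z^{\otimes k}(A)=D$. Otherwise choose its complement. In both cases the right side is at least $\min(\alpha_0,\alpha_1)D$, which proves (14).

### 5.2 One colour

The next estimate is uniform in the multiplicity. It uses the Charlier–Parseval method [13], together with a complex Gaussian integral of a kind also used in [10].

**Lemma 5.** Let $m\ge1$, $0<p\le\frac12$, $\lambda=mp$ and $n\sim\mathrm{Poi}(\lambda)$. Let $1+\xi$ be the density of $\mathrm{Bin}(m,p)$ with respect to $\mathrm{Poi}(\lambda)$, evaluated at $n$. Put
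$$U=\frac{n-(n-\lambda)^2}{\sqrt2\,\lambda}.$$
Then $\mathbb EU=0$, $\mathbb EU^2=1$, $U\le\sqrt2$ and $\sqrt2\,U\le2n-\lambda$. Moreover
$$\mathbb E(\xi-pU/\sqrt2)^2\le8p^3,\qquad\mathbb E\xi^2\le p^2/2+8p^3.$$

*Proof.* The two pointwise bounds follow from the identities
$$\sqrt2\,\lambda(\sqrt2-U)=(n-1-\lambda)^2+n-1,\qquad \sqrt2\,U=2n-\lambda-n(n-1)/\lambda.$$

The Charlier polynomials are defined by $(1+w)^ne^{-\lambda w}=\sum_jC_j(n)w^j/j!$. They form an orthogonal basis of $L^2(\mathrm{Poi}(\lambda))$, with $\mathbb EC_j^2=j!\lambda^j$. Since $U=-C_2/(\sqrt2\lambda)$, it has mean $0$ and variance $1$.

Write $((1+w)e^{-w})^m=\sum_ja_jw^j$, so that $a_0=1$, $a_1=0$ and $a_2=-m/2$. The binomial expectation of the generating function is $(1+pw)^me^{-mpw}$. Hence
$$1+\xi=\sum_{j\ge0} a_j(p/\lambda)^jC_j .$$
The term with $j=2$ is $pU/\sqrt2$. The $j$th term has squared norm $b_jp^j$, where $b_j=j!\,a_j^2/m^j$.

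Let $\zeta$ be a standard complex Gaussian, so that $\mathbb E|\zeta|^{2j}=j!$, and set $w=\zeta/\sqrt{2m}$. Since $|(1+w)e^{-w}|^2\le e^{|w|^2}$,
$$\sum_jb_j2^{-j}=\mathbb E\,|(1+w)e^{-w}|^{2m}\le\mathbb Ee^{|\zeta|^2/2}=2.$$
As $b_0=1$, it follows that $\sum_{j\ge3}b_jp^j\le(2p)^3$. This gives both remaining estimates. ∎

### 5.3 Upper bound in (a)

By passing to subsequences, we may assume $k/\sqrt c\to\kappa\in[0,\infty]$. If $\kappa=0$, then (1) already gives $D\le(1+o(1))\varepsilon$.

Let $\kappa>0$ and $\omega=\min(\kappa,1)$. Then $c$ is eventually finite, $k\to\infty$, and
$$\varepsilon\sim\frac{k\sqrt c}{2N}\,\omega e^{-\omega^2/2}.$$
So §5.1 applies, and $cp^2\to0$. Under $P_0$, let $n_i,\xi_i,U_i$ be the variables of Lemma 5 for colour $i$. Then
$$\mathrm{TV}(P_1,P_0)=\mathbb E\Big(\prod_i(1+\xi_i)-1\Big)_+ .$$
The $\xi_i$ are independent and centred, and $v:=\sum_i\mathbb E\xi_i^2\le5cp^2$. By orthogonality,
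$$\mathbb E\Big(\prod_i(1+\xi_i)-1-\sum_i\xi_i\Big)^2\le e^v-1-v=O(c^2p^4),$$
$$\mathbb E\Big(\sum_i\big(\xi_i-pU_i/\sqrt2\big)\Big)^2\le8cp^3.$$
Both bounds are $o(cp^2)$. With $S=c^{-1/2}\sum_iU_i$, we obtain
$$\mathrm{TV}(P_1,P_0)=p\sqrt{c/2}\,\big(\mathbb ES_++o(1)\big).\tag{15}$$

We now identify the possible limits of $S$. The characteristic function $\phi_i$ of $U_i/\sqrt c$ satisfies $|\phi_i(t)-1|\le t^2/(2c)$. Hence
$$\mathbb Ee^{itS}=\exp\sum_i(\phi_i(t)-1)+o(1).$$
The exponential here has the form (5), with the measure $\sum_ix^2\,\mathbb P(-U_i/\sqrt c\in dx)$ in place of $\nu$. This measure has mass at most $1$ and is carried by $[-\sqrt{2/c},\infty)$. Along a subsequence it converges vaguely to a measure $\nu$ on $[0,\infty)$ of mass at most $1$. Then $S\to Y_\nu$ in law. Since $\mathbb ES^2\le1$, also $\mathbb ES_+\to\mathbb E(Y_\nu)_+$.

Suppose $\kappa<1$. Lemma 5 gives $S\le(2\sum_in_i-Np)/\sqrt{2c}$. The sum $\sum_in_i$ is Poisson with mean $Np\sim k\to\infty$, so this upper bound tends to $\kappa/\sqrt2$ in probability. Thus $Y_\nu\le\kappa/\sqrt2$ almost surely.

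Apply (4) if $\kappa<1$ and (3) if $\kappa\ge1$. In both cases
$$\mathbb E(Y_\nu)_+\le\frac\omega{\sqrt2}\,e^{-\omega^2/2}.$$
By (14) and (15), $D\le(1+o(1))\varepsilon$.

### 5.4 Upper bounds in (b) and (c)

For (b), we may assume $kr<N$. If $r=k$, use (1). If $r=\sqrt c$, then $k<N/\sqrt2$, so $N-k+1>N/4$. Then (2) gives $D^2\le ck^2/N^2$.

Under the hypotheses of (c) we have $k\to\infty$ and $k/N\to0$, so §5.1 applies. By Lemma 5,
$$1+\chi^2(P_1\|P_0)=\prod_i(1+\mathbb E\xi_i^2)\le\exp(cp^2/2+8cp^3)\to e^s.$$
Let $t=\mathrm{TV}(P_1,P_0)=P_1(A)-P_0(A)$, and put $y=P_0(A)\le1-t$. If $t\ge\frac12$, then
$$\chi^2(P_1\|P_0)\ge\frac{t^2}{y(1-y)}\ge\frac t{1-t}.$$
With (14), this gives $\limsup D\le\max(\frac12,1-e^{-s})=1-e^{-s}$.

## 6. Lower bounds in Theorem 2

Marginals of exchangeable models are exchangeable, so $\Delta$ is non-increasing in $N$. Also $\underline R(\hat f)\le\sup\hat f$ for every coherent $\underline R$. Therefore, for every urn $z$ with $N'\ge N$ balls and every $f$ with $0\le f\le1$,
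$$\Delta(k,N,c)\ge H_z(f)-\sup_{\theta\in\Sigma}\hat f(\theta).\tag{16}$$

Our tests are variants of the birthday event used in [6]. Mark $d$ of the colours. Let $f_\ell$ be the indicator of the event that at least $\ell$ draws have a marked colour and no marked colour appears twice.

Put $w_j=(d)_j/d^j$. This sequence is non-increasing in $j$, and
$$w_j\to e^{-t^2/2}\qquad\text{when }d\to\infty,\ j/\sqrt d\to t\in[0,\infty].\tag{17}$$
By Maclaurin's inequality, $j$ i.i.d. draws from $d$ colours are distinct with probability at most $w_j$. So if $\theta$ gives total mass $q$ to the marked colours, then
$$\hat f_\ell(\theta)\le\varphi(q):=\mathbb E[w_T;\,T\ge\ell]\le w_\ell,\qquad T\sim\mathrm{Bin}(k,q).\tag{18}$$
The first inequality is an equality when the marked colours have equal masses.

For (a), we again assume $k/\sqrt c\to\kappa\in[0,\infty]$.

### 6.1 Part (a) with $\kappa\le1$

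Here $\varepsilon\sim e^{-\kappa^2/2}k(k-1)/(2N)$, so $k^2/N\to0$. Take $d=\min(c,\lceil k\sqrt N\rceil)$. Then $d\to\infty$, $d/N\to0$ and $k^2/d\to\kappa^2$.

Let the urn consist of $\lceil N/d\rceil$ balls of each marked colour, so that $N'\sim N$. Then
$$H_z(f_k)=w_k\,\frac{N'^k}{(N')_k}\ge w_k\Big(1+\frac{k(k-1)}{2N'}\Big).$$
By (16)–(18), $\Delta\ge w_k\,k(k-1)/(2N')\sim\varepsilon$.

### 6.2 Part (a) with $\kappa>1$

Here $\varepsilon\sim k\sqrt c/(2\sqrt e\,N)$. Take $d=c-1$ and $\ell=\lceil\sqrt d\rceil$. We choose the urn so that its own empirical distribution almost maximises $\hat f_\ell$.

*Locating the maximiser.* Let $q_*$ maximise $\varphi$ on $[0,1]$. If $kq/\sqrt d\to t\in[0,\infty]$, then $T/\sqrt d\to t$ in probability. So $\varphi(q)\to0$ when $t<1$, and $\varphi(q)\to e^{-t^2/2}$ when $t>1$. Every $t\in(1,\kappa)$ is attainable, and $\varphi\le w_\ell\to e^{-1/2}$. It follows that
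$$\varphi(q_*)\to e^{-1/2},\qquad kq_*\sim\sqrt d,\qquad q_*\to1/\kappa<1.$$

*The urn.* Put
$$m=\lceil Nq_*/d\rceil,\quad M=dm,\quad N'=\lceil M/q_*\rceil,\quad q=M/N',\quad p=k/N'.$$
The urn has $m$ balls of each marked colour and $n=N'-M$ balls of the remaining colour. We have $N\le N'\le N+d/q_*+1$. Since $d/q_*\sim k\sqrt d=o(N)$, it follows that $N'\sim N$.

Also $0\le q_*-q\le1/N'$. By coupling binomials, $\varphi$ is $k$-Lipschitz, so
$$0\le\varphi(q_*)-\varphi(q)\le p.\tag{19}$$
Finally, $kq\sim\sqrt d$, and eventually $k/n\le\frac12$.

*The likelihood ratio.* Consider a sequence of $k$ colours with $T$ marked entries, all distinct. The ratio of its probabilities under $H_z$ and $\theta_z^{\otimes k}$ is
$$L(T)=\frac{(n)_{k-T}}{n^{k-T}}\cdot\frac{N'^k}{(N')_k}.$$
Hence $H_z(f_\ell)=\mathbb E[w_TL(T);\,T\ge\ell]$ with $T\sim\mathrm{Bin}(k,q)$.

Let $h(t)=-\int_0^t\log(1-u)\,du$. On $[0,\frac12]$ we have $h(t)\ge t^2/2$, $h'(t)\le2t$ and $h''\le2$. Comparing a sum with an integral gives, for integers $0\le j<b$,
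$$b\,h(j/b)-h'(j/b)\le-\log\frac{(b)_j}{b^j}\le b\,h(j/b).$$
Put $\delta=T-kq$, so that $(k-T)/n=p-\delta/n$. Using Taylor's formula at $p$ and the identity $Mp=kq$,
$$\begin{aligned}\log L(T)&\ge N'h(p)-h'(p)-n\,h(p-\delta/n)\\&\ge M\,h(p)-h'(p)(1+|\delta|)-\delta^2/n\\&\ge\tfrac12p\,kq-2p(1+|\delta|)-\delta^2/n.\end{aligned}$$
Now use $L\ge1+\log L$, $0\le w_T\le1$, $\mathbb E|\delta|\le\sqrt{kq}$ and $\mathbb E\delta^2/n=pq\le p$. This gives
$$H_z(f_\ell)\ge\varphi(q)\big(1+\tfrac12p\,kq\big)-p\big(3+2\sqrt{kq}\big).$$
By (16), (18) and (19),
$$\Delta\ge p\Big(\tfrac12\varphi(q)\,kq-4-2\sqrt{kq}\Big)\sim\frac{k\sqrt c}{2\sqrt e\,N}.$$
Together with §5.3 and $\Delta\le D$, this proves (a).

### 6.3 Part (b)

Put $\eta=kr/N$, so that $\eta/7\le\varepsilon\le\eta/2$. By (a), there are absolute constants $c_0$ and $\eta_0\in(0,1)$ such that $\Delta\ge\eta/14$ whenever $c\ge c_0$ and $\eta\le\eta_0$.

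If $c\ge c_0$ and $\eta>\eta_0$, increase $N$ to $\lceil kr/\eta_0\rceil$. The new value of $\eta$ lies in $[\eta_0/2,\eta_0]$. Monotonicity in $N$ then gives $\Delta\ge\eta_0/28$.

It remains to treat $c<c_0$. Let $M=\lceil N/k\rceil$ and $N'=kM\le2N$. Take $M$ red balls and $N'-M$ balls of a second colour. Let $f$ indicate that exactly one draw is red. Then
$$\sup\hat f=\hat f(\theta_z)=(1-1/k)^{k-1}\ge1/e,$$
and
$$\frac{H_z(f)}{\hat f(\theta_z)}=\prod_{j=1}^{k-1}\frac{1-(j-1)/(N'-M)}{1-j/N'}\ge\prod_{j=1}^{k-1}\Big(1+\frac{k-j}{(k-1)N'}\Big)\ge1+\frac k{2N'}.$$
By (16), $\Delta\ge k/(4eN)\ge\eta/(4e\sqrt{c_0})$. This proves (b).

### 6.4 Part (c)

Take $d=c-1$. Let the urn have one ball of each marked colour and $N-d$ balls of the remaining colour. The number of marked draws is hypergeometric, with mean $\tau=kd/N\sim\sqrt{2sd}\to\infty$ and variance at most $\tau$. No marked colour can appear twice.

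With $\ell=\lceil\tau-\tau^{2/3}\rceil$, Chebyshev's inequality gives $H_z(f_\ell)\to1$. By (17) and (18), $\sup\hat f_\ell\le w_\ell\to e^{-s}$. So $\liminf\Delta\ge1-e^{-s}$, which matches §5.4. This completes the proof of Theorem 2. ∎

## References

1. G. de Cooman, E. Quaeghebeur, E. Miranda. Exchangeable lower previsions. *Bernoulli* 15 (2009), 721–735.
2. G. de Cooman, E. Quaeghebeur. Exchangeability and sets of desirable gambles. *Internat. J. Approx. Reason.* 53 (2012).
3. J. De Bock, A. Van Camp, M. A. Diniz, G. de Cooman. Representation theorems for partially exchangeable random variables. *Fuzzy Sets and Systems* 284 (2016).
4. A. Van Camp, G. de Cooman. Exchangeable choice functions. *Internat. J. Approx. Reason.* 100 (2018).
5. L. G. Epstein, K. Seo. Symmetry of evidence without evidence of symmetry. *Theoretical Economics* 5 (2010), 313–368.
6. P. Diaconis, D. Freedman. Finite exchangeable sequences. *Ann. Probab.* 8 (1980), 745–764.
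7. A. J. Stam. Distance between sampling with and without replacement. *Statist. Neerlandica* 32 (1978), 81–91.
8. O. Johnson, L. Gavalakis, I. Kontoyiannis. Relative entropy bounds for sampling with and without replacement. arXiv:2404.06632.
9. L. Gavalakis, O. Johnson, I. Kontoyiannis. Finite de Finetti bounds in relative entropy. arXiv:2407.12921.
10. Y. Han, J. Niles-Weed. Elementary symmetric polynomial inequalities for centered vectors and matrices. arXiv:2607.23836.
11. L. Ye, B. Bergh, N. Datta. Quantum de Finetti theorems for states and channels in any distance measure. arXiv:2609.40343.
12. I. Pinelis. Exact Rosenthal-type bounds. *Ann. Probab.* 43 (2015); arXiv:1304.4609.
13. V. Zacharovas, H.-K. Hwang. A Charlier–Parseval approach to Poisson approximation and its applications. *Lith. Math. J.* 50 (2010).
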